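\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\diamp}{\diam^{G}_{+}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Additive diameters by counting dimensions]
{Additive diameters of irreducible representations by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an irreducible representation of dimension $N \geq 2$ and let $U$
be a subspace of dimension $u > 0$. Jezernik and \v{S}penko proved that
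$\lceil (N/u)\ln N \rceil$ translates of $U$ suffice to span $V$ when the
group is compact or complex reductive. We give a short proof of their theorem,
including its two other bounds, from the formula
$\dim A + \dim B = \dim(A+B) + \dim(A \cap B)$. The proof needs no invariant
measure, inner product, Schur's lemma or unitary trick, and it applies to
every group over every field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Additive diameters}
Let $V$ be an irreducible representation of a group $G$, of finite dimension
$N$. How many translates of a nonzero subspace $U$ does it take to span $V$?
This number is the \emph{group-additive diameter}
\[
  \diamp(V,U) = \min\{ d \mid g_1U + \dots + g_dU = V
  \text{ for some } g_1, \dots, g_d \in G \}.
\]
It cannot be smaller than $N/\dim U$. The main theorem of Jezernik and
\v{S}penko \cite{JS26} says that for compact groups and complex reductive
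groups it exceeds this by at most a logarithmic factor. They also give
examples in which the logarithm is necessary. This note is a simpler proof
of the upper bound.

\subsection{Growth and covering}
As in \cite{JS26}, there are two statements, one about adding a single
translate and one about repeating that step. They are Theorems A and B of
that paper, with the hypotheses on the group and the field removed.

\begin{theoremx}[Theorem \ref{thm:intersection}]\label{thm:A}
For all subspaces $U, W \leq V$, some $g \in G$ satisfies
\[
  \dim(W + gU) \geq \dim W + \Bigl(1 - \frac{\dim W}{N}\Bigr)\dim U.
\]
\end{theoremx}

\begin{theoremx}[Theorem \ref{thm:covering}]\label{thm:B}
If $N \geq 2$ and $u = \dim U > 0$, then
\[
  \diamp(V,U) \leq \min\Bigl\{ \Bigl\lceil \frac{N \ln N}{u} \Bigr\rceil,
  \quad \frac{N(1+\ln u)}{u} + 1, \quad N-u+1 \Bigr\}.
\]
\end{theoremx}

For algebraic groups the translates may be chosen generically
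(Corollary \ref{cor:generic}).

\subsection{Earlier proofs}
The difficulty lies in Theorem \ref{thm:A}. Extending a count over the
symmetric group by Ingrosso \cite{Ing26}, the proof in \cite{JS26} bounds the
dimension of an intersection by the trace of a product of orthogonal
projections, integrates against Haar measure, and evaluates the integral by
Schur's lemma. Reductive groups are then reached through a maximal compact
subgroup.

A second method rests on the supermodularity of $A \mapsto \dim(W \cap A)$.
One turns this function into a $G$-invariant one and shows that a largest
extremal subspace is a submodule, as in the submodularity lemma of
\cite{ABRS18}. Vrana and Zuiddam \cite[Section 3.2]{VZ26} do this for finite
groups by summing over $G$. Wang and Wen \cite[Lemma 5.1]{WW26} do it for
connected groups by taking the value at a generic translate. An earlier
treatment of generic translates is due to Lin \cite[Section 11]{Lin25}.

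Each of these arguments needs an invariant average or a generic element, and
so depends on the kind of group at hand. We also use supermodularity, but we
need neither an invariant function nor an extremal subspace. We fix $m$
elements of $G$ and add up, over their $m^n$ words of length $n$, the amount
by which the desired inequality fails. A one-step induction shows that the
total is $O((m-1)^n)$, so for large $n$ some word does not fail.

\subsection{Reader's guide}
Section \ref{sec:intersect} proves Theorem \ref{thm:A}. Section
\ref{sec:covering} deduces a single inequality that contains the three bounds
of Theorem \ref{thm:B}. No result from the literature is used in the proofs.

\subsection{AI disclosure}
The proof and the text were produced by Claude, an AI model.

\section{Intersections of translates}\label{sec:intersect}

From now on $G$ is any group, and $V$ is an irreducible representation of $G$
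of finite dimension $N$ over any field.

\subsection{The excess}
Fix $W \leq V$ and define the \emph{excess} of a subspace $A \leq V$ by
\[
  e(A) = \dim(W \cap A) - \frac{\dim W}{N}\dim A.
\]
Since $(W \cap A) + (W \cap B) \subseteq W \cap (A+B)$, the dimension formula
gives
\begin{equation}\label{eq:super}
  e(A) + e(B) \leq e(A+B) + e(A \cap B),
  \qquad e(0) = e(V) = 0.
\end{equation}

\subsection{Summing over words}
Choose $s_1, \dots, s_m \in G$ whose images in $\End(V)$ have the same linear
span as the image of $G$. For every nonzero $A \leq V$, irreducibility gives
\begin{equation}\label{eq:span}
  s_1A + \dots + s_mA = \sum_{g \in G} gA = V.
\end{equation}
The idea is that these $m$ translates make up one copy of $V$, which has no
excess, together with overlaps of total dimension at most $(m-1)\dim A$.

\begin{lemma}\label{lem:words}
For every $n \geq 0$ and every $A \leq V$,
\[
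  f_n(A) := \sum_{1 \leq i_1, \dots, i_n \leq m} e(s_{i_1} \cdots s_{i_n} A)
  \leq (m-1)^n \dim A.
\]
\end{lemma}

\begin{proof}
For $n = 0$ this reads $e(A) \leq \dim A$, which is clear. Assume it holds
for $n$ and all subspaces. Elements of $G$ preserve sums and intersections,
so $f_n$ satisfies \eqref{eq:super} in place of $e$.

The case $A = 0$ is trivial, so let $A \neq 0$. Put $V_0 = 0$,
$V_i = V_{i-1} + s_iA$ and $A_i = V_{i-1} \cap s_iA$. Applying
\eqref{eq:super} and the dimension formula to the pair $V_{i-1}$, $s_iA$, we
get
\begin{align*}
  f_n(s_iA) &\leq f_n(A_i) + f_n(V_i) - f_n(V_{i-1}), \\
  \dim A &= \dim A_i + \dim V_i - \dim V_{i-1}.
\end{align*}
Sum over $i$. The differences telescope and $V_m = V$ by \eqref{eq:span}, so
\[
  f_{n+1}(A) = \sum_{i} f_n(s_iA) \leq \sum_{i} f_n(A_i)
  \leq (m-1)^n \sum_i \dim A_i = (m-1)^n (m \dim A - N).
\]
As $N \geq \dim A$, this is at most $(m-1)^{n+1}\dim A$.
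\end{proof}

\begin{theorem}\label{thm:intersection}
For all $U, W \leq V$, some $g \in G$ satisfies
\[
  \dim(W \cap gU) \leq \frac{\dim U \cdot \dim W}{N}.
\]
\end{theorem}

\begin{proof}
Otherwise $e(gU) \geq 1/N$ for every $g$, because $Ne$ takes integer values.
Lemma \ref{lem:words} then gives $m^n/N \leq (m-1)^n \dim U$, which is false
for large $n$.
\end{proof}

This is Theorem \ref{thm:A}, since
$\dim(W + gU) = \dim W + \dim U - \dim(W \cap gU)$.

\begin{remark}
Inequality \eqref{eq:super} is the one used in \cite{VZ26,WW26}, and
intersections of a translate with a sum of earlier translates, like our $A_i$,
appear in \cite[Section 11]{Lin25}. What we add is Lemma \ref{lem:words}. It
also locates $g$. One can take $m \leq N^2$, and for $N \geq 2$ the
contradiction above occurs at $n = \lceil 2m \ln N \rceil$. So for every pair
$U, W$ a suitable $g$ lies among the words of this length in
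$s_1, \dots, s_m$.
\end{remark}

\section{Covering}\label{sec:covering}

\subsection{The covering theorem}
It remains to add translates greedily. This step follows
\cite[Section 3]{JS26} and the classical argument for covering a group by
translates of a subset (see \cite{Lor54,BJR11}). Leaving the number of steps
free lets us treat the three bounds together.

\begin{theorem}\label{thm:covering}
Let $N \geq 2$ and let $U \leq V$ have dimension $u > 0$. For every integer
$k \geq 0$,
\begin{equation}\label{eq:master}
  \diamp(V,U) \leq k + N\Bigl(1 - \frac{u}{N}\Bigr)^k.
\end{equation}
In particular, the three bounds of Theorem \ref{thm:B} hold.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:A}, every $W \leq V$ admits a $g$ with
\[
  \codim(W + gU) \leq \Bigl(1 - \frac{u}{N}\Bigr) \codim W.
\]
Starting from $W = 0$, after $k$ such steps the codimension is at most
$N(1-u/N)^k$. Each further step lowers it by at least one until it is zero.
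This proves \eqref{eq:master}.

Taking $k = 1$ gives the bound $N-u+1$. For the other two, use
$1 - u/N < \exp(-u/N)$. With $k = \lceil (N/u) \ln N \rceil \geq 1$ the last
term of \eqref{eq:master} is less than $1$, so the diameter is at most $k$.
With $k = \lceil (N/u)\ln u \rceil$ that term is at most $N/u$, so the
diameter is at most $(N/u)\ln u + 1 + N/u$.
\end{proof}

\subsection{Generic translates}
The following recovers the statements for complex reductive groups in
\cite[Corollary 2.4 and Theorem 3.2]{JS26}.

\begin{corollary}\label{cor:generic}
Suppose that $G$ is a linear algebraic group over an algebraically closed
field and that $V$ is a rational representation. The elements $g$ satisfying
Theorem \ref{thm:A} form a nonempty Zariski open subset of $G$. If $d$ is the
integer part of any of the bounds in Theorem \ref{thm:B}, then the tuples with
$g_1U + \dots + g_dU = V$ form a nonempty Zariski open subset of $G^d$.
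\end{corollary}

\begin{proof}
Both sets are nonempty by the two theorems. After choosing bases, each is
defined by a lower bound on the rank of a matrix of regular functions, and
such a condition is open.
\end{proof}

\begin{thebibliography}{ABRS18}

\bibitem[ABRS18]{ABRS18}
M.~Aka, E.~Breuillard, L.~Rosenzweig and N.~de Saxc\'e,
\emph{Diophantine approximation on matrices and Lie groups},
Geom. Funct. Anal. \textbf{28} (2018), 1--57.

\bibitem[BJR11]{BJR11}
B.~Bollob\'as, S.~Janson and O.~Riordan,
\emph{On covering by translates of a set},
Random Structures Algorithms \textbf{38} (2011), 33--67.

\bibitem[Ing26]{Ing26}
E.~Ingrosso, \emph{A note on additive diameter}, arXiv:2609.06023 (2026).

\bibitem[J\v{S}26]{JS26}
U.~Jezernik and \v{S}.~\v{S}penko,
\emph{Additive diameters and covering complexity of irreducible
representations}, arXiv:2609.03882 (2026).

\bibitem[Lin25]{Lin25}
Z.~Lin, \emph{Polynomially effective equidistribution for certain unipotent
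subgroups in quotients of perfect Lie groups}, arXiv:2511.15696 (2025).

\bibitem[Lor54]{Lor54}
G.~G. Lorentz, \emph{On a problem of additive number theory},
Proc. Amer. Math. Soc. \textbf{5} (1954), 838--841.

\bibitem[VZ26]{VZ26}
P.~Vrana and J.~Zuiddam,
\emph{The asymptotic spectrum of tensors is connected},
arXiv:2611.34664 (2026).

\bibitem[WW26]{WW26}
J.~Wang and X.~Wen,
\emph{Stability of representation cohomology sheaves on moduli spaces of
bundles}, arXiv:2610.01481 (2026).

\end{thebibliography}

\end{document}
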